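# On the Capacity of State-Dependent Broadcast Channels with Many Cooperating Decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study broadcast channels whose decoders have independent noises and cooperate through a conference of total rate $B$. First, we consider the Gaussian channel with one weak decoder, $K$ strong decoders, and interference known to the encoder and the strong decoders. We determine its capacity in the limit of large $K$, for every power $P$, all noise variances $N\le N_Z$ and every $B$. The capacity is
$$\min_{0<\theta\le1}\Big\{\theta\Big(\tfrac12\log\big(1+\tfrac{P}{N_Z}\big)+B\Big)+\tfrac{1-\theta}{2}\log\big(1+\tfrac{P}{\theta N}\big)\Big\}.$$
The optimal scheme uses no quantization. It sends many thin layers, each above its capacity, and each layer is resolved by a decoder whose noise happens to favor it. Second, we consider two statistically identical decoders, as in Cover's relay problem, with or without a state known to the encoder. Under a nondegeneracy condition, a link of small rate $B$ raises the capacity by $B-\Theta(B^2)$. It follows that no finite-letter version of the Cover–El Gamal lower bound gives the capacity of the binary symmetric relay channel at all link rates.

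## I. Introduction

Receivers of a wireless broadcast can often talk to one another over a separate local channel. If the broadcast channel (BC) is physically degraded, the weak receiver knows nothing that could help the strong one, and cooperation reduces to forwarding. In practice each receiver has its own noise. A group can then decode at rates that none of its members could support alone, and the question is what the members should say to each other.

The capacity of a channel whose state is known noncausally to the encoder was found by Gel'fand and Pinsker [2]. Costa [3] showed that known Gaussian interference causes no loss. Steinberg [4] extended these methods to degraded BCs.

Dabora and Servetto [5] and Liang and Veeravalli [6] studied BCs with cooperating receivers and solved physically degraded cases. Dikstein, Permuter and Steinberg [1] added a state known to the encoder and the strong decoder. They proved that the strong decoder should decode the weak user's message and send its bin index. Interactive decoding of a common message was considered in [7]. For recent results without physical degradedness, see Farsani and Yu [8] and Le Gouic, Steinberg and Wigger [9]. For Gaussian receivers with independent noises, we know of no earlier exact result at rates above the capacity of the best single receiver.

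The simplest such problem was posed by Cover [10]. Two receivers see the input through independent copies of one channel of capacity $C$, and one helps the other over a link of rate $B$. The cut-set bound $C+B$ is not tight [12], and it has been improved several times [13]–[15]. On the achievability side, the benchmark has remained the compress-and-forward scheme of Cover and El Gamal [11]. With Gaussian codebooks of constant power, this scheme gains less than $B/2$, while the upper bounds allow a gain of almost $B$ when $B$ is small. To our knowledge, even the slope of the capacity at $B=0$ was unknown.

We take the state model of [1] in the Gaussian case, with one message, independent noises and $K$ strong decoders. We find the capacity as $K\to\infty$ under a constraint on the total conference rate, which is the limit studied in the CEO problem of source coding [16]. We then treat two decoders, show that the slope in Cover's problem is one, and find the order of the next term.

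The main new ingredient is the coding method. It is related to opportunistic relay selection [17] and to erasure decoding [18]. Here, however, there is no fading: the selection acts on the realization of the noise, separately for every layer. The Gaussian converse extends the reverse hypercontractivity argument of Liu and Özgür [14] from one relay to an arbitrary conference. Our scheme shows that this argument is exactly tight for many decoders.

Section II defines the problems and Section III states the results. Section IV compares them with compress-and-forward. Section V contains the proofs.

## II. Notation and Problem Definition

Logarithms are natural. We write $\mathsf C(x)=\frac12\log(1+x)$, $(x)_+=\max(x,0)$ and $[F]=\{1,\dots,F\}$. Boldface letters denote vectors of length $m$.

The Gaussian channel has outputs
$$Y_{k}=X+S+G_{k},\quad k=1,\dots,K,\qquad\qquad Z=X+S+G_{0}. \tag{1}$$
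Here $S\sim\mathcal N(0,Q)$ with $Q\ge0$, $G_k\sim\mathcal N(0,N)$ for $k\ge1$, and $G_0\sim\mathcal N(0,N_Z)$. These variables are independent of each other and over time. We assume $P>0$ and $0<N\le N_Z\le\infty$, and we put $C_Z=\mathsf C(P/N_Z)$.

Strong decoder $k$ observes $(Y_k^n,S^n)$, and Decoder Z observes $Z^n$. If $N_Z=\infty$, Decoder Z has no channel output.

**Definition 1.** An $(n,R,B)$ code consists of the following.

- A message $M$, uniform on $[\lceil e^{nR}\rceil]$ and independent of $S^n$, and an encoder $X^n=f(M,S^n)$ with $E\|X^n\|^2\le nP$.
- A conference with finitely many rounds. In round $r$, a predetermined decoder announces $J_r\in\mathcal J_r$, a function of its observation and of $J^{r-1}$. All decoders hear every announcement, and $\sum_r\log|\mathcal J_r|\le nB$.
- An estimate $\hat M=g(Z^n,J)$, where $J=(J_1,J_2,\dots)$ is the transcript.

**Definition 2.** The capacity $C_K(B)$ is the supremum of the rates $R$ for which there are $(n,R,B)$ codes with $\Pr(\hat M\ne M)\to0$.

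**Definition 3.** A *symmetric discrete BC* has finite alphabets, an i.i.d. state known noncausally to the encoder only, and the memoryless law
$$P_{Y,Z|X,S}(y,z|x,s)=W(y|x,s)\,W(z|x,s).$$
Its conference consists of one message $J=J(Y^n)$ of rate $B$. Codes and the capacity $C_1(B)$ are otherwise defined as above, without a power constraint.

A state known to both decoders is covered by including it in the outputs. A constant state gives Cover's problem.

## III. Main Results and Insights

### A. Capacity of the Gaussian BC with Many Cooperating Decoders

**Theorem 1.** Let
$$C^*(B)=\min_{0<\theta\le1}\Big\{\theta\,(C_Z+B)+(1-\theta)\,\mathsf C\Big(\frac{P}{\theta N}\Big)\Big\}. \tag{2}$$
For the channel (1) and every $B\ge0$,
$$C_K(B)\le C^*(B)\ \text{ for all }K,\qquad\qquad \lim_{K\to\infty}C_K(B)=C^*(B).$$
The limit is approached by codes in which Decoder Z is silent, each strong decoder speaks at most once, and all $K+1$ decoders recover the message.

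The proof is in Sections V-A and V-B. Put $\gamma=P/N$ and $B_0=\mathsf C(\gamma)-C_Z$. For $B\le B_0$ the capacity is $C_Z+B$, the rate of the binning scheme of [1]. For $B>B_0$ it is traced, for $0<\theta<1$, by
$$R(\theta)=\mathsf C\Big(\frac\gamma\theta\Big)+\frac{(1-\theta)\gamma}{2(\theta+\gamma)},\qquad
B(\theta)=\mathsf C\Big(\frac\gamma\theta\Big)+\frac{(1-\theta)\gamma}{2\theta(\theta+\gamma)}-C_Z. \tag{3}$$

To see where (3) comes from, let $N=1$. Consider a layer of length $m$ and small power $p$, with undecoded layers of total power $x$ below it. With probability about $e^{-m(g-1)^2p/2}$, a decoder's noise is aligned with the transmitted codeword so as to amplify it by a factor $g>1$. Among $e^{m(g-1)^2p/2}$ decoders, one will have such noise. A correlation test then finds the codeword, with no false alarm in the whole group, at rates up to
$$\frac{g^2p}{2(1+x)}-\frac{(g-1)^2p}{2}.$$
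For $g$ slightly above one, this exceeds the capacity of the layer.

The successful decoder announces a bin index. Everyone uses it to decode and remove the layer, and a new group tries the next one. The conference pays for the bin index and for the identity of the speaker. Taking $g=(1+x)/(\theta+x)$ and integrating over $x$ gives (3).

*Remark 1.* The number of decoders used is exponential in $m$, so the proof gives only slow convergence in $K$. The exact value of $C_K(B)$ for fixed $K$ remains open.

### B. Two Statistically Identical Decoders

For a symmetric discrete BC, let $C=\max_{P_{A,X|S}}[I(A;Z)-I(A;S)]$ be the capacity without cooperation [2]. For a maximizing distribution, let $\imath(a;y)=\log\frac{P_{Y|A}(y|a)}{P_Y(y)}$, and define
$$\sigma^2=\operatorname{Var}\imath(A;Y),\qquad \tau^2=\tfrac12E\big[(\imath(A;Y)-\imath(A;Z))^2\big].$$

**Theorem 2.** Suppose that $C>0$ and that $\tau>0$ for some maximizing distribution. Then there is $\kappa>0$ such that, as $B\downarrow0$,
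$$C+B-\Big(\frac{8\pi\sigma^2\log2}{\tau^4}+o(1)\Big)B^2\ \le\ C_1(B)\ \le\ C+B-(\kappa-o(1))B^2. \tag{4}$$

**Corollary 3.** For the channel (1) with $K=1$, $Q=0$ and $N_Z=N$, the bounds (4) hold with
$$C=\mathsf C(\gamma),\qquad\sigma^2=\frac{\gamma}{1+\gamma},\qquad\tau^2=\frac{\gamma(\gamma+2)}{2(1+\gamma)^2},\qquad\kappa=\frac{1+\gamma}{2\gamma}.$$

The proofs are in Sections V-C and V-D. Without a state, the condition $\tau>0$ says that the channel has positive dispersion at some optimal input. Upper bounds of this order were known for channels without state [13], [14]. The main new assertion is the lower bound.

With one helper, we use short blocks of length $m$ at the decoding threshold. The helper decodes about half of them. On average, its decision removes an order of $\sqrt m$ nats of the other decoder's uncertainty per block, while saying which blocks were decoded costs at most one bit per block.

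A fixed short code would itself lose an order of $\sqrt m$ nats per block. We recover this loss by letting part of the message select the short codebook. Both decoders can decode that part without help. Taking $m$ of order $B^{-2}$ gives (4).

## IV. Is Compress-and-Forward Optimal for Cooperation?

Quantization is the usual choice when no helper can decode. Consider (1) with $Q=0$ and $N_Z=N$, with a Gaussian input and Gaussian test channels $\hat Y_k$. A helper with $I(Y_k;\hat Y_k|X)=b_k$ adds $\gamma(1-e^{-2b_k})\le2\gamma b_k$ to the signal-to-noise ratio. The descriptions need a total rate of $I(X;\hat Y_1,\dots,\hat Y_K|Z)+\sum_kb_k$. For any $K$, the resulting rate is therefore at most
$$\max_{b\ge0}\min\{\mathsf C(\gamma(1+2b)),\ \mathsf C(\gamma)+B-b\}. \tag{5}$$

The slope of (5) at $B=0$ is $\gamma/(1+2\gamma)$, whereas the slope of $C^*$ is one. As $B\to\infty$, (5) is $\frac12\log(2\gamma B)+o(1)$, whereas $C^*(B)=\frac12\log(2e\gamma B)+o(1)$. At $\gamma=10$ and $B=0.80$ nat, cooperation is worth $0.56$ nat, of which (5) obtains $0.32$.

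### A. The Binary Symmetric Channel

Let $Y$ and $Z$ be the outputs of two independent binary symmetric channels with crossover probability $0<\varepsilon<\frac12$. Define
$$R_k(B)=\frac1k\sup\min\big\{I(U;Y^k)+I(X^k;Z^k,\hat Y|U),\ \ I(X^k;Z^k)+kB-I(Y^k;\hat Y|U,X^k,Z^k)\big\},$$
where the supremum is over $P_{U,X^k}P_{\hat Y|U,Y^k}$. This is at least the rate of combined partial decode-and-forward and compress-and-forward [11, Theorem 7], applied to blocks of $k$ letters. Time sharing can be absorbed into $U$.

**Lemma 4.** For every $k$, we have $R_k(B)<C_1(B)$ for all sufficiently small $B>0$.

*Proof.* Let $r=I(X^k;\hat Y|U)$ and $b=I(Y^k;\hat Y|U,X^k)$, so that $r+b=I(Y^k;\hat Y|U)$. The outputs are conditionally independent and $I(U;Y^k)=I(U;Z^k)$. Hence the two terms of the minimum are at most $kC+r$ and $kC+kB-b$.

Put $\delta=(\varepsilon/(1-\varepsilon))^k$. Bayes' rule gives $P(x^k|y^k,u)\ge\delta P(x^k|u)$. Thus, given $U$, the backward channel from $Y^k$ to $X^k$ ignores its input with probability $\delta$, and so $r\le(1-\delta)(r+b)$.

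Weighting the two terms by $\delta$ and $1-\delta$ gives $R_k(B)\le C+(1-\delta)B$. On the other hand, Theorem 2 applies with $\tau^2=\varepsilon(1-\varepsilon)\log^2\frac{1-\varepsilon}{\varepsilon}>0$. ∎

## V. Proofs

In Sections V-A and V-B we scale the channel so that $N=1$ and $\gamma=P$.

### A. Proof of Achievability for Theorem 1

We build an inner code of length $m$ for a number of decoders that depends on $m$. We then fix $m$ and $K$ and apply an outer code.

Fix $0<\theta<1$ and a number of layers $L$. For $\ell\in[L]$, put
$$p=\frac PL,\qquad P_\ell=(L-\ell)p,\qquad g_\ell=\frac{1+P_\ell}{\theta+P_\ell},\qquad \Delta=\frac{2p}{\theta^2}.$$
Then $1<g_\ell\le1/\theta$, so $g_\ell^2p<\Delta$. Define
$$b_\ell=\frac{(g_\ell-1)^2p}{2}+p^2,\qquad
r_\ell=\frac{(g_\ell-p)^2p}{2(1+P_\ell+\Delta)}-b_\ell-p^2,\qquad
d_\ell=\mathsf C\Big(\frac{p}{N_Z+P_\ell+\Delta}\Big). \tag{6}$$
Since $N_Z\ge1$, we have, uniformly in $\ell$,
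$$\frac{r_\ell-d_\ell}{p}\ \ge\ \frac{g_\ell-1}{2}\Big(\frac{\theta}{\theta+P_\ell}+\frac1{1+P_\ell}\Big)-O(p).$$
Take $L$ so large that $p<1$ and $r_\ell>d_\ell$ for all $\ell$.

The inner message is $T=(T_1,\dots,T_L)$. Its components $T_\ell=(a_\ell,c_\ell)$ are independent and uniform on $[A_\ell]\times[D_\ell]$, where $A_\ell=\lceil e^{m(r_\ell-d_\ell)}\rceil$ and $D_\ell=\lceil e^{md_\ell}\rceil$. The part $a_\ell$ will be announced, and each decoder will find $c_\ell$ by itself.

The next lemma disposes of the state. It is multi-layer dirty paper coding [3], [19], arranged so that the codewords are exactly Gaussian.

**Lemma 5.** There is a random codebook, independent of the message, the state and the noises, that defines maps $\mathbf s\mapsto\mathbf x_\ell(t,\mathbf s)$ with the following properties.

1. Given $\mathbf S$, the vectors $\mathbf x_\ell(t,\mathbf S)$ are i.i.d. $\mathcal N(0,pI_m)$ over all $(\ell,t)$.
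2. If $\sum_\ell\mathbf x_\ell(T_\ell,\mathbf S)$ is sent, then Decoder Z, given the codebook and $a_1,\dots,a_L$, recovers $T$ with probability tending to one as $m\to\infty$.

*Proof.* If $N_Z=\infty$, then $D_\ell=1$ and an i.i.d. Gaussian codebook suffices. Otherwise let $X_1,\dots,X_L$ be i.i.d. $\mathcal N(0,p)$ and independent of $S$. Let $X=\sum_\ell X_\ell$ and $U_\ell=X_\ell+\alpha S$, with $\alpha=p/(P+N_Z)$.

The variables $U_\ell-\alpha Z=X_\ell-\alpha(X+G_0)$ are uncorrelated with $X+G_0$ and with $S$. They are therefore jointly independent of $(Z,S)$. It follows that $h(U_\ell|Z,U^{\ell-1})=h(U_\ell|Z,U^{\ell-1},S)$, and hence
$$I(U_\ell;Z,U^{\ell-1})-I(U_\ell;S)=I(X_\ell;X+G_0|X^{\ell-1})=\mathsf C\Big(\frac p{N_Z+P_\ell}\Big)>d_\ell+4\delta \tag{7}$$
for all $\ell$ and some $\delta>0$.

Let $\lambda(\cdot,\mathbf s)$ be the density of $P_{\mathbf U_1|\mathbf S=\mathbf s}$ with respect to $P_{\mathbf U_1}$. Put $\Gamma=e^{m(I(U_1;S)+\delta)}$ and $\pi(\mathbf s)=\Pr(\lambda(\mathbf U_1,\mathbf s)\le\Gamma\mid\mathbf S=\mathbf s)$. Independently for each $(\ell,t)$, the codebook contains an infinite i.i.d. list drawn from $P_{\mathbf U_1}$, together with the randomness needed for the following selection.

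- With probability $\pi(\mathbf s)$, scan the list, keep each entry with probability $\lambda\mathbf 1\{\lambda\le\Gamma\}/\Gamma$, and select the first entry kept.
- Otherwise, select a sample from $P_{\mathbf U_1|\mathbf S=\mathbf s}$ conditioned on $\lambda>\Gamma$.

The selected vector $\mathbf u$ has law $P_{\mathbf U_1|\mathbf S=\mathbf s}$. Setting $\mathbf x_\ell(t,\mathbf s)=\mathbf u-\alpha\mathbf s$ gives property 1.

By the law of large numbers, $\pi(\mathbf S)\to1$ in probability. The position of the first entry kept is geometric with mean $\Gamma/\pi(\mathbf S)$. So, with probability tending to one, each of the $L$ transmitted selections is among the first $\Gamma e^{m\delta}$ entries of its list.

At stage $\ell$, Decoder Z examines these entries in the $D_\ell$ lists compatible with $a_\ell$. It looks for a unique entry whose information density with $(\mathbf Z,\mathbf U_1,\dots,\mathbf U_{\ell-1})$ exceeds $\eta=m(I(U_\ell;Z,U^{\ell-1})-\delta)$. The true entry passes with probability tending to one.

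Given the state, the noise and the transmitted selections with their positions, any other entry has law $P_{\mathbf U_1}$, possibly conditioned on not being kept. That event has probability at least $1-1/\Gamma\ge\frac12$ for large $m$. Such an entry therefore passes with probability at most $2e^{-\eta}$. The union bound and (7) give property 2. ∎

*Code Construction and Encoding:* Use the codebook of Lemma 5, and write $\mathbf x_\ell(t)=\mathbf x_\ell(t,\mathbf S)$. The encoder and the strong decoders know these vectors. The encoder sends $\mathbf X=\sum_\ell\mathbf x_\ell(T_\ell)$. Form $L$ disjoint groups of strong decoders, where group $\ell$ has $K_\ell=\lceil e^{mb_\ell}\rceil$ members.

*Decoding:* Given announced values $\hat a_1,\hat a_2,\dots$, strong decoder $k$ starts from $\mathbf y_1=\mathbf Y_k-\mathbf S$ and computes
$$\hat c_j=\arg\min_c\|\mathbf y_j-\mathbf x_j(\hat a_j,c)\|,\qquad \mathbf y_{j+1}=\mathbf y_j-\mathbf x_j(\hat a_j,\hat c_j). \tag{8}$$
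Decoder Z uses Lemma 5.

*Conference:* The groups act in the order $1,\dots,L$, and the members of a group act one after another. A member of group $\ell$ stays silent if its group has already spoken or if an earlier group remained silent. Otherwise it computes $\mathbf y_\ell$ by (8). It *accepts* an index $t$ if
$$\|\mathbf y_\ell\|^2\le m(1+P_\ell+\Delta)\qquad\text{and}\qquad\langle\mathbf y_\ell,\mathbf x_\ell(t)\rangle\ge m(g_\ell-p)p. \tag{9}$$
If it accepts no index, it stays silent. Otherwise it takes the smallest accepted index and announces its first component as $\hat a_\ell$.

Let $V_k$ be the action of decoder $k$, with silence counted as a symbol. Each group has at most $1+K_\ell A_\ell$ possible outcomes. Hence, for any fixed codebook,
$$H(V_1,V_2,\dots)\le m\sum_\ell(b_\ell+r_\ell-d_\ell)+o(m). \tag{10}$$

**Analysis of the probability of error:** Define the following events with the true values $a_j$ used in (8):
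$$E_{1,\ell}=\{\text{some member of group }\ell\text{ accepts some }t\ne T_\ell\},\qquad
E_{2,\ell}=\{\text{no member of group }\ell\text{ accepts }T_\ell\}.$$
If none of them occurs, induction on $\ell$ shows that every group announces $\hat a_\ell=a_\ell$.

1) *False acceptance.* Condition on $T$ and fix $t\ne T_\ell$. The codeword $\mathbf x_\ell(t)$ is independent of $\mathbf y_\ell$, whether or not the earlier steps of (8) were correct. Given $\mathbf y_\ell$, their inner product is $\mathcal N(0,p\|\mathbf y_\ell\|^2)$. By (9), the Gaussian tail bound and (6),
$$\Pr(E_{1,\ell})\le K_\ell A_\ell D_\ell\exp\Big(-\frac{m(g_\ell-p)^2p}{2(1+P_\ell+\Delta)}\Big)=e^{-mp^2+o(m)}.$$

2) *No acceptance.* Let $\omega$ consist of $T$ and all the vectors $\mathbf x_j(t)$. Let $\mathcal G(\omega)$ be the set of noise vectors for which a member of group $\ell$ accepts $T_\ell$. Put $\boldsymbol\mu=(g_\ell-1)\mathbf x_\ell(T_\ell)$, and let $\mathbf G\sim\mathcal N(0,I_m)$ be independent of $\omega$.

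Suppose first that the noise is $\boldsymbol\mu+\mathbf G$. At a step $j<\ell$ of (8), with the true earlier codewords removed, the codeword is seen in independent white Gaussian noise of variance
$$1+P_j+(g_\ell^2-1)p<N_Z+P_j+\Delta.$$
Thus $d_j$ is below the capacity of that step. By the random coding theorem, all these steps are correct with probability tending to one. In that case
$$\mathbf y_\ell=g_\ell\mathbf x_\ell(T_\ell)+\sum_{j>\ell}\mathbf x_j(T_j)+\mathbf G,$$
which satisfies (9) for $t=T_\ell$ with probability tending to one, by the law of large numbers. Hence $\Pr(\boldsymbol\mu+\mathbf G\in\mathcal G(\omega))\to1$.

For the actual noise, a change of variables gives
$$\Pr(\mathbf G\in\mathcal G(\omega)\mid\omega)=E\Big[\mathbf 1\{\boldsymbol\mu+\mathbf G\in\mathcal G(\omega)\}\,e^{-\langle\boldsymbol\mu,\mathbf G\rangle-\|\boldsymbol\mu\|^2/2}\ \Big|\ \omega\Big].$$
The quantity $\frac1m(\langle\boldsymbol\mu,\mathbf G\rangle+\|\boldsymbol\mu\|^2/2)$ tends to $b_\ell-p^2$ in probability. By Markov's inequality, outside a set of $\omega$ of vanishing probability, the right side is at least $\frac12e^{-m(b_\ell-p^2/2)}$. The members of the group have independent noises, so
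$$\Pr(E_{2,\ell})\le o(1)+\exp\big(-\tfrac12e^{mp^2/2}\big)\to0.$$

3) *Final decoding.* Given the true $a_1,\dots,a_L$, Decoder Z succeeds by Lemma 5. A strong decoder succeeds because $d_j<\mathsf C(p/(1+P_j))$ for all $j$. For each codebook, the error probability of this step is the same at all strong decoders, so no union bound over them is needed.

Also, $\|\mathbf X\|^2/m\to P$ in $L^1$. Hence, for any $\epsilon>0$ and all large $m$, some fixed codebook has average power at most $P+\epsilon$ and gives each decoder an estimate $\hat T$ with error probability at most $\epsilon$.

*Outer code:* Fix this inner code and any $K\ge\sum_\ell K_\ell$. Repeated use of the inner code creates a discrete memoryless channel $T\to\hat T$ to each decoder. By Fano's inequality, each of these channels has
$$I(T;\hat T)\ge(1-\epsilon)\,m\sum_\ell r_\ell-\log2.$$
A random outer code with i.i.d. uniform symbols, at any smaller rate, is decoded by all of the finitely many decoders.

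Under this outer code, the vectors $(V_1,V_2,\dots)$ are i.i.d. over the blocks. Decoder $k$ describes its whole sequence of actions in one announcement, using $H(V_k|V^{k-1})+\epsilon/K$ nats per block, with vanishing error probability. These rates add up to the entropy in (10) plus $\epsilon$. By the law of large numbers, the outer code can be fixed with average power at most $P+2\epsilon$.

It remains to let $L\to\infty$. The sums of the terms in (6) are Riemann sums:
$$\sum_\ell b_\ell\to\int_0^P\frac{(1-\theta)^2\,dx}{2(\theta+x)^2}=\frac{(1-\theta)^2P}{2\theta(\theta+P)},\qquad\qquad\sum_\ell d_\ell\to C_Z,$$
$$\sum_\ell(r_\ell+b_\ell)\to\int_0^P\frac{(1+x)\,dx}{2(\theta+x)^2}=\mathsf C\Big(\frac P\theta\Big)+\frac{(1-\theta)P}{2\theta(\theta+P)}.$$
The message rate therefore approaches $R(\theta)$, and the conference rate approaches $B(\theta)$. Leaving a small fraction of the time idle removes any excess in power and conference rate. Since $C_K$ is nondecreasing in $K$,
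$$\lim_KC_K(B(\theta))\ge R(\theta)=\theta\,(C_Z+B(\theta))+(1-\theta)\,\mathsf C(P/\theta)\ge C^*(B(\theta)).$$

The function $B(\theta)$ is continuous. It tends to infinity as $\theta\downarrow0$ and to $B_0$ as $\theta\uparrow1$, so every $B>B_0$ is covered. For $B\le B_0$, share time between a code with $\theta$ close to one and Costa's code of rate $C_Z$, which the strong decoders can also decode. This gives $C_Z+B\ge C^*(B)$. ∎

### B. Converse Proof of Theorem 1

We use the following case of Borell's reverse hypercontractivity inequality [20]. If $G,G'$ are independent standard Gaussian vectors, $f\ge0$ is bounded and measurable, and $0<\theta<1$, then
$$E_G\log E_{G'}f\big(\sqrt\theta\,G+\sqrt{1-\theta}\,G'\big)\ \ge\ \frac1{1-\theta}\log E\big[f(G)^{1-\theta}\big]. \tag{11}$$
If $f\le1$, the right side is at least $\frac1{1-\theta}\log Ef(G)$.

Let $\tilde Z^n=X^n+\sqrt\theta\,\tilde G^n$, where $\tilde G^n$ is standard Gaussian and independent of everything else. For a single relay message, the next lemma is the argument of [14].

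**Lemma 6.** The transcript $\Pi$ of any finite conference satisfies
$$H(\Pi|\tilde Z^n,S^n)\le\frac1{1-\theta}H(\Pi|M,S^n).$$

*Proof.* Condition throughout on $S^n=s^n$. The event $\{\Pi=\pi\}$ is an intersection of $K+1$ events. The $k$th says that decoder $k$, on hearing the prefixes of $\pi$, would make the announcements recorded for it in $\pi$. This event depends only on that decoder's observation.

Split the noise of Decoder Z into a part of variance one and an independent remainder, and average over the remainder. We obtain functions $f_{k,\pi}:\mathbb R^n\to[0,1]$, for $0\le k\le K$, such that
$$\sum_\pi\prod_kf_{k,\pi}(y_k)=1\ \text{ for all }y_0,\dots,y_K,\qquad
\Pr(\Pi=\pi\mid M)=\prod_kE_G\,f_{k,\pi}(X^n+G).$$
If $N_Z=\infty$, the function $f_{0,\pi}$ is constant. By the first identity,
$$q(\pi|z)=\prod_kE_{G'}f_{k,\pi}\big(z+\sqrt{1-\theta}\,G'\big)$$
is a probability distribution in $\pi$ for every $z$.

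Given $M$, the vector $\tilde Z^n$ is independent of $\Pi$. Applying (11) to each factor gives
$$H(\Pi|\tilde Z^n)\le-E\log q(\Pi|\tilde Z^n)\le-\frac1{1-\theta}E\log P(\Pi|M).$$
Averaging over $s^n$ completes the proof. ∎

Take a sequence of codes with vanishing error probability. By Fano's inequality, $H(M|\hat M)$ and $H(\hat M|M)$ are at most $n\epsilon_n$, where $\epsilon_n\to0$. Put $\beta=H(J|M,S^n)$. First,
$$\begin{aligned}
n(R-\epsilon_n)&\le I(M;Z^n|S^n)+\sum_rI(M;J_r|Z^n,S^n,J^{r-1})\\
&\overset{(a)}\le nC_Z+\sum_r\big[\log|\mathcal J_r|-H(J_r|M,S^n,J^{r-1})\big]\\
&\le n(C_Z+B)-\beta.
\end{aligned}\tag{12}$$
In $(a)$, the first term is bounded by the Gaussian channel converse. If Decoder Z speaks in round $r$, the mutual information is zero and the bracket is nonnegative. For the other rounds, the product form of the events in Lemma 6 shows that the observations remain independent given $(M,S^n,J^{r-1})$. Hence $H(J_r|M,S^n,Z^n,J^{r-1})=H(J_r|M,S^n,J^{r-1})$.

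Next, add a last round in which Decoder Z announces $\hat M$, and let $\Pi=(J,\hat M)$. Then
$$\begin{aligned}
n(R-\epsilon_n)&\le I(M;\tilde Z^n,\Pi|S^n)\\
&\overset{(b)}=I(M;\tilde Z^n|S^n)+H(\Pi|\tilde Z^n,S^n)-H(\Pi|M,S^n)\\
&\overset{(c)}\le n\,\mathsf C(P/\theta)+\frac\theta{1-\theta}(\beta+n\epsilon_n).
\end{aligned}\tag{13}$$
Here $(b)$ holds because $\tilde Z^n$ and $\Pi$ are independent given $(M,S^n)$. Step $(c)$ uses Lemma 6 and $H(\Pi|M,S^n)\le\beta+H(\hat M|M)$.

Multiply (12) by $\theta$ and (13) by $1-\theta$, and add. The term $\beta$ cancels. Letting $n\to\infty$ gives the bound in (2) for $\theta<1$, and (12) gives it for $\theta=1$. ∎

### C. Proof of Achievability for Theorem 2 and Corollary 3

We start with a standard combination of superposition coding [4] and compress-and-forward [11].

**Lemma 7.** For a symmetric discrete BC, fix $P_{U,T,X|S}$ with $I(U;Y)>I(U;S)$, and let $V$ be a function of $(U,Y)$. If $B>H(V|U,Z)$, then
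$$C_1(B)\ge I(U,T;Z)-I(U,T;S)+H(V|U,Z)-H(V|U,T,Z).$$

*Proof.* Generate cloud centers $u^n$ at rate $I(U;Y)-\delta$, in bins of rate $I(U;S)+\delta$. For each center, generate satellites $t^n$ at rate $I(T;Z,V|U)-\delta$, in bins of rate $I(T;S|U)+\delta$. The message selects one bin at each level. If the satellite rate is below its bin rate, use a single satellite bin and do not decode it.

The encoder chooses words in these bins that are jointly typical with $s^n$, and generates $x^n$ from them. By the covering and conditional typicality lemmas [21], all the sequences are jointly typical with high probability.

Both decoders recover $u^n$, because $I(U;Y)=I(U;Z)$. Decoder Y computes $v^n$ and sends a random bin index of it. Since $B>H(V|U,Z)$, Decoder Z recovers $v^n$. It then recovers $t^n$ from $(u^n,z^n,v^n)$ by the packing lemma. Adding the two message rates and letting $\delta\to0$ gives the claim. ∎

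For the Gaussian channel without state, no covering step is needed. The same code works with weak typicality for a continuous $U$ and finite $T$ and $V$, provided that $EX^2\le P$. The rest of this section therefore also covers Corollary 3, with $A=X\sim\mathcal N(0,P)$.

*Code Construction:* We apply Lemma 7 to blocks of $m$ letters. Let $F=\lceil e^{mI(A;Y)}\rceil$. Let $U=(\mathbf A(1),\dots,\mathbf A(F))$ be a list of independent words with i.i.d. $P_A$ entries. Let $T$ be uniform on $[F]$ and independent of $U$.

Generate $(\mathbf S,\mathbf X)$ from $\mathbf A(T)$ through $P_{S,X|A}$. The state then has its prescribed law, and
$$I(U,T;\mathbf Z)-I(U,T;\mathbf S)=mC. \tag{14}$$
Let $V=t$ if $t$ is the only index with $\imath(\mathbf A(t);\mathbf Y)>\log F+2\log m$, and let $V=0$ otherwise. The information density of a block is the sum over its letters.

**Analysis:** Put
$$\xi_Y=\imath(\mathbf A(T);\mathbf Y)-\log F,\qquad \Lambda_Y=\frac1F\sum_te^{\imath(\mathbf A(t);\mathbf Y)}.$$
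Define $\xi_Z,\Lambda_Z$ in the same way, and define $\xi_S,\Lambda_S$ using the information density of $(A,S)$. The variable $\Lambda_Y$ is the density of $P_{U,\mathbf Y}$ with respect to $P_U\times P_{\mathbf Y}$. Since $-x\log x\le1/e$,
$$E(-\log\Lambda_Y)_+=E(-\log\Lambda_Z)_+\le1/e. \tag{15}$$

By the central limit theorem, $(\xi_Y,\xi_Z)/\sqrt m$ converges in law to a centered Gaussian pair $(\zeta_1,\zeta_2)$ with variances $\sigma^2$ and covariance $\sigma^2-\tau^2$. Its second moments are bounded, so it is uniformly integrable.

1) *The list can be decoded.* Since $\log\Lambda_Y\ge\xi_Y$, (15) gives
$$I(U;\mathbf Y)=E\log\Lambda_Y\ge E(\xi_Y)_+-1/e\to\infty.$$
Jensen's inequality over the words other than $\mathbf A(T)$ gives $I(U;\mathbf S)\le E\log(1+e^{\xi_S})$. This is bounded, because $\xi_S$ has mean at most $-mC$ and variance $O(m)$. So Lemma 7 applies for large $m$.

2) *The overhead is bounded.* Given $(T,\mathbf A(T),\mathbf Y,\mathbf Z)$, each wrong word passes the threshold with probability at most $1/(Fm^2)$. Thus $\Pr(V\notin\{0,T\})\le m^{-2}$. Since $\log F=O(m)$,
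$$H(V|U,T,\mathbf Z)\le H(V|T)\le\log2+o(1). \tag{16}$$

3) *The gain is of order $\sqrt m$.* Let $V'=V\,\mathbf 1\{V=T\}$. Then $H(V|U,\mathbf Z)\ge H(V'|U,\mathbf Z)-\log2$. For $t\ge1$,
$$\Pr(V'=t\mid U,\mathbf Z)\le\Pr(T=t\mid U,\mathbf Z)=\frac{e^{\imath(\mathbf A(t);\mathbf Z)}}{F\Lambda_Z}.$$
Using (15) and the conditional bound in step 2,
$$\begin{aligned}
H(V'|U,\mathbf Z)&\ge E\big[\mathbf 1\{V=T\}(\log\Lambda_Z-\xi_Z)_+\big]\\
&\ge(1-m^{-2})\,E\big[\mathbf 1\{\xi_Y>2\log m\}(-\xi_Z)_+\big]-1/e.
\end{aligned}$$
Therefore
$$H_m:=H(V|U,\mathbf Z)\ge(c-o(1))\sqrt m,\qquad c=E\big[\mathbf 1\{\zeta_1>0\}(-\zeta_2)_+\big]=\frac{\tau^2}{\sigma\sqrt{8\pi}}. \tag{17}$$

By (14) and (16), any link rate above $H_m/m$ supports the message rate $C+(H_m-\log2-o(1))/m$. Sharing time with a code that does not use the link gives, for $B\le H_m/m$,
$$C_1(B)\ge C+B-B\,\frac{\log2+o(1)}{H_m}.$$
Take $m=\lfloor(c-\epsilon)^2/B^2\rfloor$, which is allowed for small $B$ by (17). Letting $B\downarrow0$ and then $\epsilon\downarrow0$, the coefficient of $B^2$ tends to $(\log2)/c^2$. This is the lower bound in (4). ∎

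### D. Converse Proof of Theorem 2 and Corollary 3

For Corollary 3, substitute $1-\theta=B(1+\gamma)/\gamma$ in (2) and expand in $B$.

For Theorem 2, we combine the auxiliary variable of [15] with a continuity estimate in the spirit of [22]. Write $\Xi=(X,S)$, $nh=H(J|Z^n)$ and $nb=H(J|\Xi^n)$. Then $h\le B$, and
$$n(R-\epsilon_n)\le I(M;Z^n)+H(J|Z^n)-H(J|M,Z^n)\overset{(a)}\le n(C+h-b). \tag{18}$$
Step $(a)$ uses the Gel'fand–Pinsker converse and $H(J|M,Z^n)\ge H(J|M,Z^n,\Xi^n)=nb$.

Let $V_i=(J,Y^{i-1},Z_{i+1}^n)$. Then
$$nh\overset{(b)}=H(Z^n|J)-H(Y^n|J)\overset{(c)}=\sum_i\big[H(Z_i|V_i)-H(Y_i|V_i)\big],$$
$$nb=I(J;Y^n|\Xi^n,Z^n)\overset{(d)}\ge\sum_iI(V_i;Y_i|\Xi_i).$$
Here $(b)$ holds because $J$ is a function of $Y^n$ and $H(Y^n)=H(Z^n)$. Step $(c)$ telescopes the entropies $H(Y^i,Z_{i+1}^n|J)$. Step $(d)$ holds because, given $\Xi_i$, the output $Y_i$ is independent of $(\Xi^n,Z^n,Y^{i-1})$.

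Choose a uniform time index and include it in $V$. We obtain
$$h=H(Z|V)-H(Y|V),\qquad P_{Z|\Xi,V}=W,\qquad E\,D(P_{Y|\Xi,V}\|W(\cdot|\Xi))\le b.$$
Let $\phi(y,v)=-\log P_{Z|V}(y|v)$. By convexity, $E\,D(P_{Y|V}\|P_{Z|V})\le b$. Hence
$$h-b\le E\phi(Z,V)-E\phi(Y,V).$$

Let $w$ be the smallest positive entry of $W$. Given $(\Xi,V)=(\xi,v)$, both outputs lie in the support of $W(\cdot|\xi)$. On that support, $0\le\phi\le-\log(wP(\xi|v))$. Pinsker's inequality and the Cauchy–Schwarz inequality give
$$h-b\le\sqrt{\tfrac b2\,E\log^2\big(wP(\Xi|V)\big)}\le\sqrt{b/\kappa},\qquad
\kappa=\frac{2}{\big(\log\frac1w+\sqrt{|\mathcal X||\mathcal S|}\big)^2},$$
where we used $x\log^2x\le1$ on $(0,1]$.

Combining this with (18), every achievable rate $R\ge C$ satisfies $(R-C)+\kappa(R-C)^2\le B$. This is the upper bound in (4). ∎
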